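\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\tin}{t_{\mathrm{in}}}
\newcommand{\tout}{t_{\mathrm{out}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Non-uniqueness for the 2D Vlasov-Navier-Stokes system\\ with reflecting obstacles, and the sharp decay threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

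\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional Vlasov-Navier-Stokes system outside three disks, with the no-slip condition for the fluid and specular reflection for the particles. For initial distributions bounded by $e^{-\Phi(|v|)}$, with $\Phi$ concave, we prove that weak solutions are always unique if and only if $\int^\infty \Phi(r)r^{-2}\dd r=\infty$. In particular, a fluid at rest and a smooth distribution decaying like $\exp(-|v|/\log^2|v|)$ can give rise, without external force, to two different solutions. Both have a $C^1$ velocity field and satisfy the energy equality. Without obstacles, polynomial decay is known to imply uniqueness. The proof turns the chaotic scattering of fast particles into an infinite chain of amplifiers, which lets a difference between two solutions emerge from time zero.
\end{abstract}

\tableofcontents

\section{Introduction}

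The Vlasov-Navier-Stokes system couples a viscous incompressible fluid to a cloud of particles through a drag force. It is a basic model for sprays, and its applications usually involve walls. Global weak solutions have been constructed in bounded domains with specular reflection \cite{AB}, on the torus \cite{BDGM}, and in moving domains with absorption \cite{BGM}. Equilibria in a pipe are studied in \cite{GHM}.

The uniqueness theory has been developed without walls. Han-Kwan, Miot, Moussa and Moyano \cite{HMMM} adapted the method of Loeper \cite{Loeper} to show that weak solutions in $\R^2$ or $\mathbb T^2$ are unique under a decay condition in velocity. The bound $f_0\lesssim(1+|v|)^{-p}$ with $p>4$ is enough. In dimension three, uniqueness is known in the Fujita-Kato setting \cite{Danchin} and in a weak-strong form \cite{HMMM3}. In the other direction, Li \cite{Li} recently obtained non-uniqueness on the torus, for a notion of weak solution that does not require Leray's energy bounds. For the Vlasov-Poisson system with specular reflection, well-posedness is known in a half space and in convex domains, for $C^1$ data with bounded velocities \cite{Guo,HV}. We know of no uniqueness or non-uniqueness result for the Vlasov-Navier-Stokes system with reflecting walls.

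In two dimensions the Navier-Stokes equations are well posed in any smooth domain, and so is the linear Vlasov equation with specular reflection. One might therefore expect the theorem of \cite{HMMM} to hold in the presence of walls as well. We show that it fails, already outside three disks. The failure is not due to a lack of regularity of the fluid velocity, nor to grazing trajectories, nor to a defect in the energy balance. We also find the exact decay in velocity that restores uniqueness: it is almost exponential.

\section{Notations}

We set $R=1/100$, $c_0=(\sqrt3/2,0)$ and $c_\pm=(0,\pm1/2)$. The three points $c_i$ are the vertices of an equilateral triangle of side $1$. With $\cO_i$ the closed disk of center $c_i$ and radius $R$, the domain is
\[
\Omega=\R^2\setminus(\cO_0\cup\cO_+\cup\cO_-).
\]
We write $d(x)$ for the distance to $\partial\Omega$, $B_r$ for the disk of center $0$ and radius $r$, $\jp{x}=(1+|x|^2)^{1/2}$, $(e_1,e_2)$ for the canonical basis, and $z=(x,v)$. We shall use the cone
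\[
\cC=\{x_1\le-10,\ |x_2|\le|x_1|/10\},
\]
the function $\Gamma(x)=\frac1{2\pi}\log|x|$, and a smooth cut-off $\chi$ equal to $1$ on $B_2$ and supported in $B_3$.

The $L^p$ norm is $\|\cdot\|_p$. We fix $q=20$, with conjugate exponent $q'$, and let $\|\cdot\|_{-1}$ be the norm of the dual of $W^{1,q'}_0(\Omega)$. Smooth, compactly supported, divergence-free fields form the space $\mathscr D_{\div}(\Omega)$. For a distribution function $f$ we put $\rho_f=\int f\dd v$, $j_f=\int vf\dd v$ and $M_kf=\iint|v|^kf\dd x\dd v$.

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend on the trajectory or on the indices $n,m,n_0$ used below.

\section{The Vlasov-Navier-Stokes system and main results}

In $\Omega$ we consider
\begin{equation}\label{VNS}
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=j_f-\rho_fu,\qquad \div u=0,\\
&\partial_tf+v\cdot\nabla_xf+\div_v[f(u-v)]=0,
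\end{aligned}
\end{equation}
with initial data $(u_0,f_0)$. On $\partial\Omega$ we impose $u=0$ and $f(t,x,v)=f(t,x,\mathsf R_xv)$, where $\mathsf R_x$ is the reflection across the tangent line at $x$.

\subsection{Comments on the notion of solution}\label{sec:sol}

\begin{defi}
A \emph{weak solution} on $[0,T]$ is a pair $(u,f)$ with the following properties. The field $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$ is divergence-free. The function $f\geq0$ belongs to $L^\infty(0,T;L^1\cap L^\infty)$, and $M_2f\in L^\infty(0,T)$. The fluid equation holds, with its initial condition, against divergence-free test fields. Finally,
\[
\int_0^T\!\!\iint f\,[\partial_t\phi+v\cdot\nabla_x\phi+(u-v)\cdot\nabla_v\phi]=-\iint f_0\,\phi(0)
\]
for every Lipschitz $\phi$ with compact support in $[0,T)\times\overline\Omega\times\R^2$ such that $\phi(t,x,v)=\phi(t,x,\mathsf R_xv)$ on $\partial\Omega$.
\end{defi}

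Let $u\in C([0,T];C^1_b(\overline\Omega))$ vanish on $\partial\Omega$ and have norm at most $L$. Its \emph{trajectories} $Z=(X,V)$ solve
\[
\dot X=V,\qquad \dot V=u(t,X)-V,
\]
and are reflected on $\partial\Omega$. Between collisions, the distance $y$ to a given disk satisfies $\ddot y+\dot y+Ly\ge0$. By Sturm's comparison theorem, two successive collisions with the same disk are thus at least $\pi/\sqrt L$ apart. Hence there are finitely many collisions. A trajectory that touches a disk tangentially continues without reflection.

Near a tangency, neighboring trajectories have at most one collision, with small normal velocity. So $X(t)$ depends continuously on the initial point and on $u$, and so does $V(t)$ when $X(t)\in\Omega$. As usual, the flow multiplies Lebesgue measure by $e^{-2t}$, and almost every trajectory has only transversal collisions.

\begin{defi}
A weak solution is \emph{regular} if $u\in C([0,T];C^1_b(\overline\Omega))\cap L^\infty(0,T;H^1)$ and $f(t,Z(t))=e^{2t}f_0(Z(0))$ along almost every trajectory.
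\end{defi}

Regular solutions with bounded $\rho_f$ and $j_f$ satisfy the energy equality
\[
\frac12\|u(t)\|_2^2+\frac12M_2f(t)+\int_0^t\Big(\|\nabla u\|_2^2+\iint f|v-u|^2\Big)=\frac12\|u_0\|_2^2+\frac12M_2f_0 .
\]

\subsection{Main results: the threshold for uniqueness}

Throughout, $\Phi:\R_+\to\R_+$ is increasing and concave, and $\Phi(r)\ge\sqrt r$ for large $r$.

\begin{defi}
The pair $(u_0,f_0)$ is \emph{$\Phi$-admissible} if $u_0\in\mathscr D_{\div}(\Omega)$, $M_kf_0<\infty$ for every $k\geq 0$, and $0\le f_0(x,v)\le Ce^{-\Phi(|v|)}$ for some $C$.
\end{defi}

\begin{thm}\label{thm:non}
Assume that $\int_1^\infty\Phi(r)r^{-2}\dd r<\infty$. Then there are $T>0$ and $f_0\in C^\infty(\Omega\times\R^2)$, vanishing near $\partial\Omega$, such that $(0,f_0)$ is $\Phi$-admissible and is the initial datum of two regular solutions $(u^\pm,f^\pm)$ of \eqref{VNS} on $[0,T]$. The fields $u^+$ and $u^-$ differ on every interval $[0,t]$, $t>0$. Moreover, $\|f_0\|_1+\|f_0\|_\infty+M_2f_0$ can be taken as small as we wish.
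\end{thm}

\begin{thm}\label{thm:uni}
Assume that $\int_1^\infty\Phi(r)r^{-2}\dd r=\infty$. Then, for every $\Phi$-admissible datum and every $T>0$, system \eqref{VNS} has at most one weak solution on $[0,T]$.
\end{thm}

\begin{rem}
Uniqueness thus holds for Maxwellian tails, for exponential tails, and under the bound $\exp(-|v|/\log|v|)$ at large $|v|$. It fails under the bound $\exp(-|v|/\log^{a}|v|)$, for any $a>1$.
\end{rem}

\begin{rem}
The datum of Theorem \ref{thm:non} satisfies the decay condition of \cite{HMMM} for every $p$. If the three disks are removed, it generates a unique solution.
\end{rem}

\subsection{Strategy and outline}

\subsubsection{Strategy of the proof}

Consider particles that bounce $2k$ times between the disks. Their set is exponentially thin, but a small change in the fluid velocity displaces them by an exponentially large factor. For each itinerary these two effects cancel exactly. Since about $2^k$ itineraries are available, a suitably shaped packet of height $a$ in phase space amplifies a perturbation by about $a2^k$.

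If the packet has speed $\sigma$, we must take $a\le e^{-\Phi(\sigma)}$. A net gain then requires $k\gtrsim\Phi(\sigma)$ collisions, which take a time $\Phi(\sigma)/\sigma$. For speeds in geometric progression, these times are summable exactly when $\int^\infty\Phi(r)r^{-2}\dd r<\infty$. In that case infinitely many packets can act one after the other, the fastest first. Theorem \ref{thm:non} is proved in four steps.
\begin{enumerate}
\item Given two velocity fields whose difference has a prescribed sign and size on a sequence of time windows, we design the packets, and hence $f_0$.
\item We bound the drag forces, and show that on each window only one packet matters.
\item Once it has left the obstacles, this packet acts on the fluid like an electric dipole. We check that the dipole field is the input required by the next packet.
\item Schauder's theorem gives $f_0$ and the two solutions simultaneously.
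\end{enumerate}
For Theorem \ref{thm:uni}, the same count of itineraries bounds the response of all particles, and an Osgood argument concludes.

The three-disk billiard and its linearization are classical \cite{Sinai,GR,CM}, as is the link between the number of itineraries and the growth in length of curves \cite{Yomdin}. Non-uniqueness through a growth mechanism that starts at arbitrarily small times appears, by different means, in \cite{ABC,CP}.

\subsubsection{Outline of the paper}

Theorem \ref{thm:non} is proved in Section \ref{sec:non} and Theorem \ref{thm:uni} in Section \ref{sec:uni}. The tools of Section \ref{sec:tools} serve for both. Section \ref{sec:com} lists some open questions. Appendix \ref{app:stokes} proves the Stokes estimates, and Appendix \ref{app:reg} shows that weak solutions with admissible data are regular.

\section{Proof of Theorem \ref{thm:non}}\label{sec:non}

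\subsection{Some of the main tools}\label{sec:tools}

\subsubsection{Estimates for the Stokes system}

For $T\le1$, let $\cS F$ be the solution on $[0,T]\times\Omega$ of
\[
\partial_tw-\Delta w+\nabla p=F,\qquad \div w=0,\qquad w|_{\partial\Omega}=0,\qquad w(0)=0 .
\]

\begin{lem}\label{lem:stokes}
\begin{enumerate}[(i)]
\item One has $\|\cS F\|_\infty\lesssim T^{1/4}\sup_t\|F\|_{-1}$. Moreover, $\cS F$ and $\nabla\cS F$ are bounded in a fixed H\"older space on $[0,T]\times\overline\Omega$ by $C\sup_t\|F\|_q$.
\item If $F=g+\div\Sigma$ with $|g|\le\jp y^{-2}$ and $|\Sigma|\le\jp y^{-3/2}$, then $|\cS F(t,x)|\lesssim\jp x^{-3/2}$. If $\Sigma=0$, the same bound holds for $\nabla\cS F$.
\item Let $F=g+\div\Sigma$, where $g$ and $\Sigma$ have compact support in $\{y_1\ge-2\}$ and norm at most $1$ in $L^\infty_t(L^q\cap L^\infty)$. For $x\in\cC$ and a unit vector $\mathbf e$, set
\[
h(y)=(1-\chi(y))\,\mathbf e\cdot\big(\nabla\Gamma(-x)-\nabla\Gamma(y-x)\big).
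\]
Then $\mathbf e\cdot\cS F(t,x)=\int_0^t\jp{F(s),\nabla h}\dd s+O(|x|^{-2})$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:stokes}.

\subsubsection{The linearized flow}

Let $u$ and $L$ be as in Section \ref{sec:sol}, and extend $u$ by constants in time outside $[0,T]$. Consider a trajectory with transversal collisions, at times $t^j$ and with angles of incidence $\varphi_j$. Put $e=V/|V|$ and $\nu=\pm e^\perp$. The sign is $+$ initially and changes at each collision, so that $\nu$ is reflected together with $e$.

Let $Y$ be the derivative of $X(t)$ with respect to a parameter. Differentiate the reflection law, taking the change of collision time into account. Since $u=0$ on the boundary, the acceleration $-V$ is reflected like $V$, and one finds
\begin{equation}\label{jump}
Y^+=\mathsf RY^-,\qquad \dot Y^+=\mathsf R\dot Y^-+\frac{2|V|}{R\cos\varphi_j}\,(Y^-\cdot\nu^-)\,\nu^+ .
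\end{equation}
We therefore introduce the positive measure
\[
\mu=\sum_j\frac{2|V(t^j)|}{R\cos\varphi_j}\,\delta_{t^j}
\]
and, for $t\ge s$, the solution $G(t,s)$ of $\partial_t^2G=\mu G$ with $G(s,s)=0$ and $\partial_tG(s,s)=1$. As a function of $s$, it solves the same equation with $\partial_sG(t,t)=-1$. Thus $G$ is convex and piecewise affine in each variable, increasing in $t$ and decreasing in $s$, and
\begin{equation}\label{convex}
t-s\le G(t,s)\le(t-s)\min\big(\partial_tG(t,s),\,|\partial_sG(t,s)|\big).
\end{equation}

\begin{lem}\label{lem:jacobi}
There is $T_0\in(0,1)$, depending only on $L$, with the following property. Assume that $|V|\ge1$ on $[s,t]$, with $t-s\le T_0$. Let $Y$ solve $\ddot Y=\nabla u\,Y-\dot Y$ and \eqref{jump}, with $Y(s)=0$ and $\dot Y(s)=ae(s)+b\nu(s)$ a unit vector. Then
\begin{align*}
|Y(t)-a(t-s)e(t)-bG(t,s)\nu(t)|&\le G(t,s)/100,\\
|\dot Y(t)-ae(t)-b\,\partial_tG(t,s)\nu(t)|&\le \partial_tG(t,s)/100 .
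\end{align*}
The same holds backward in time, with the roles of $s$ and $t$ exchanged.
\end{lem}

\begin{proof}
Let $y$ and $\pi$ be the coordinates of $Y$ and $\dot Y$ in the frame $(e,\nu)$. Between collisions this frame rotates at speed at most $L/|V|\le L$. So
\[
\dot y=\pi+A_1y,\qquad\dot\pi=\mu\operatorname{diag}(0,1)\,y+A_2y+A_3\pi,\qquad|A_i|\le C(L).
\]
When the $A_i$ vanish, the solution is the stated main term. The corresponding propagator is dominated, entry by entry, by that of the scalar equation $\ddot\xi=\mu\xi$, which has nonnegative entries. Since $G\le\partial_tG$, the perturbation maps a vector dominated by $(G,\partial_tG)$ to a vector dominated by $C(G,\partial_tG)$. Hence the term of order $l$ in the Duhamel series is dominated by $\frac{(CT_0)^l}{l!}(G,\partial_tG)$. The sign of the friction plays no role, so the argument also runs backward.
\end{proof}

Now let $u^\lambda=u^-+\lambda w$, where $w=u^+-u^-$ and $\lambda\in[0,1]$. Let $Z^\lambda$ be the trajectory of $u^\lambda$ issued from a fixed point at time $0$, and let $Y=\partial_\lambda X^\lambda$. The linearized equation then has the source $w(s)=w(s,X^\lambda(s))$. By Duhamel's formula,
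\begin{equation}\label{duhamel}
\Big|Y(t)-\int_0^t\big[(t-s)(w\cdot e)(s)\,e(t)+G(t,s)(w\cdot\nu)(s)\,\nu(t)\big]\dd s\Big|\le\frac1{100}\int_0^tG|w|\dd s .
\end{equation}
In particular $|Y|\le2\int G|w|$, and similarly $|\dot Y|\le2\int\partial_tG\,|w|$.

If $f^\lambda$ is transported from $f_0$ by $u^\lambda$, its drag force $F^\lambda$ acts on a test field $\phi$ by
\[
\jp{F^\lambda(t),\phi}=\int f_0\,\Psi^\lambda\dd z,\qquad\Psi^\lambda=(V^\lambda-u^\lambda(X^\lambda))\cdot\phi(X^\lambda),
\]
and
\begin{equation}\label{dPsi}
\partial_\lambda\Psi^\lambda=(\dot Y-\nabla u^\lambda\,Y-w)\cdot\phi+(V^\lambda-u^\lambda)\cdot(Y\cdot\nabla)\phi .
\end{equation}

\subsubsection{Fans of trajectories}

Fix a time $s$, a point $y\in\Omega$ and a speed $\sigma$. Consider the trajectories that leave $y$ at time $s$ with speed $\sigma$ and direction angle $\alpha$. An \emph{itinerary} is a sequence $\mathbf i=(i_1,\dots,i_m)$ of disks in which consecutive entries differ. Let $I_{\mathbf i}$ be the set of $\alpha$ for which the first $m$ contacts with $\partial\Omega$ are transversal collisions with these disks, within a time $T_0$. Let $\vartheta_j(\alpha)$ be the direction angle just after the $j$-th collision. We take $T_0$ smaller if necessary.

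\begin{lem}\label{lem:fan}
Assume that $|y|+m+1\le\sigma T_0/4$. On $I_{\mathbf i}$ one has $|\vartheta_m'(\alpha)|\asymp\partial_tG(t^m+0,s)$, and:
\begin{enumerate}[(i)]
\item $\int_{I_{\mathbf i}}|\vartheta_m'|\dd\alpha\le C$, with $C$ independent of $m$;
\item if $y\in\cC$, $i_1=0$ and $m\ge2$, then $\vartheta_m$ takes every value within $170^\circ$ of the direction of $c_{i_{m-1}}-c_{i_m}$.
\end{enumerate}
The formula for $\vartheta_m'$ and (i) also hold backward in time, with $|\partial_sG|$ in place of $\partial_tG$.
\end{lem}

\begin{proof}
The velocity does not turn at the instant it leaves a disk, because $u=0$ there. So Lemma \ref{lem:jacobi} gives $(-1)^j\vartheta_j'\asymp\partial_tG(t^j+0,s)$. In particular $\vartheta_j$ is monotone on every interval where the first $j$ collisions keep the same itinerary.

Extend $u$ to a $C^1$ field on $\R^2$. Continue a trajectory from its starting point, or from its $j$-th collision, ignoring the obstacles. For a center $c$, the derivative of $(X-c)\cdot e$ is at least $|V|-C|X-c|/|V|\ge\sigma/2$. So if the trajectory initially approaches $c$, it has a unique closest point, where $X-c=p\nu$. The disk is hit transversally if and only if $|p|<R$. At the closest point, $p'(\alpha)=Y\cdot\nu>0$ by Lemma \ref{lem:jacobi}. Therefore, in any interval of approaching directions, the set $\{|p|<R\}$ is an interval.

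On the first leg, the directions that approach a given center form a half circle. Those that meet a given disk thus form an interval. Where two such intervals overlap, the order in which the two disks are met is constant. So $I_{(i_1)}$ consists of at most three intervals, and $\vartheta_1$ varies by at most $4\pi$ on each.

After leaving $\cO_{i_j}$, a trajectory can hit $\cO_{i_{j+1}}$ only if $\vartheta_j$ is within $5^\circ$ of the direction of $c_{i_{j+1}}-c_{i_j}$. In that case it misses the third disk. For $j=1$, this condition selects a bounded number of subintervals. For $j\geq2$, the continuous determination of $\vartheta_j$ stays within $185^\circ$ of the direction of $c_{i_{j-1}}-c_{i_j}$, and the target direction is within $60^\circ$ of the latter. So at most one subinterval is selected in each interval. Intersecting with $\{|p|<R\}$ again gives an interval. Thus $I_{\mathbf i}$ has a bounded number of components. On each of them $\vartheta_m$ is monotone with bounded range, which proves (i).

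In case (ii), the first leg is not obstructed by $\cO_\pm$, so $p$ sweeps $(-R,R)$. Whenever this happens, the signed angle of incidence sweeps $(-\pi/2,\pi/2)$. The outgoing direction then covers every angle within $170^\circ$ of the backward direction, which is $-e_1$ at the first collision and $c_{i_{j-1}}-c_{i_j}$ at the $j$-th. This includes the whole $5^\circ$ window of the next disk, so $p$ sweeps $(-R,R)$ again. We conclude by induction.
\end{proof}

\subsection{Some \emph{a priori} estimates}

\subsubsection{Scales and the set of candidate velocities}

For $n\geq1$, set
\[
\sigma_n=1.002^{\,n},\quad k_n=\Big\lceil10\,\Phi(\sigma_n)+\frac{\sigma_n}{n^2}\Big\rceil,\quad\tau_n=\frac{k_n}{\sigma_n},\quad\delta_n=e^{-20k_n},\quad E_n=\sigma_n^{6/5}\delta_n .
\]
The assumption of Theorem \ref{thm:non} gives $\sum\tau_n<\infty$. By concavity, $k_n\le1.002\,k_{n-1}+1$. Hence, for large $n$,
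\begin{equation}\label{param}
\tau_n\ge n^{-2},\qquad0.99\le\frac{\tau_{n-1}}{\tau_n}\le1.01,\qquad e^{\sqrt{\sigma_n}}\le\frac{\delta_{n-1}}{\delta_n}\le e^{k_n/10}.
\end{equation}
Define
\[
t_n=10\sum_{m>n}\tau_m,\qquad s_n=t_n+2\tau_n,\qquad T=s_{n_0},
\]
so that $s_{n+1}<t_n<s_n<t_{n-1}$. The integer $n_0$ will be large, and $o(1)$ refers to the limit $n_0\to\infty$, uniformly in $n\geq n_0$. Let $E(t)=E_n$ on $(s_{n+1},s_n]$. This is a nondecreasing function.

The $n$-th packet will receive its input in the region
\[
\mathcal R_n=\{(t,x):\ t_n\le t\le t_n+\tau_n/2,\ x\in\cC,\ k_n/4\le|x|\le2k_n\}.
\]
We also introduce the compact convex sets
\[
\mathcal W_n(t,x)=\Big\{W\in\R^2:\ (-1)^nW_2-|W_1|\ge\tau_n\delta_n\mathbf 1_{\mathcal R_n}(t,x),\quad|W|\le\sigma_n^2\delta_n\jp x^{-2}\Big\}.
\]
Let $\varepsilon\in(0,1)$ be a small absolute constant. We define $\cK$ as the set of pairs $u^\pm\in C([0,T];C^1_b(\overline\Omega))$ that vanish on $\partial\Omega$ and satisfy, with $w=u^+-u^-$:
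\begin{enumerate}
\item[(K1)] $|u^\pm|+|\nabla u^\pm|\le\varepsilon\jp x^{-3/2}$;
\item[(K2)] $|w(t,x)|\le E(t)$;
\item[(K3)] $\operatorname{dist}(w(t,x),\mathcal W_n(t,x))\le E_n\jp x^{-3/2}$ for $n\ge n_0$, $s_{n+1}<t\le s_n$ and $x\in\cC$.
\end{enumerate}
These fields need not be divergence-free. The set $\cK$ is closed and convex. It is not empty: take $u^-=0$ and $u^+=\sum_n(-1)^n\tau_n\delta_n\zeta_n\,e_2$, where $\zeta_n$ is a bump function equal to $1$ on $\mathcal R_n$. In the rest of Section \ref{sec:non}, $(u^-,u^+)\in\cK$ and $L=1$.

\subsubsection{The packets}

For $n>n_0$ and $1\le\theta\le4$, let $\cG_n^\theta(u)$ be the set of initial points whose trajectory for the field $u$ has the following properties.
\begin{itemize}
\item At time $t_n$, the quantities $|X_1/k_n+1|$, $|X_2/k_n|$ and $\big||V|/\sigma_n-1\big|$ are at most $\theta/100$.
\item It has exactly $2k_n$ collisions, all after $t_n$, with an itinerary of the form $(0,\pm,0,\pm,\dots,0,+)$. There are $2^{k_n-1}$ such itineraries.
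\item It leaves the last disk in a direction that makes an angle at most $\theta/100$ with $e_1$.
\end{itemize}
Let $\tin$ and $\tout$ be the first and last collision times. The following facts are immediate for such a trajectory.
\begin{itemize}
\item All angles of incidence are below $35^\circ$.
\item Before $\tin$, the direction is within $1/20$ of $e_1$, and $X\in\cC$ as soon as $X_1\le-10$.
\item One has $\tin-t_n\in[0.9\tau_n,1.1\tau_n]$ and $\tout\le t_n+4\tau_n$.
\item The number of collisions before $s_n$ lies between $0.8k_n$ and $1.2k_n$.
\item One has $|X|\le\sigma_n$ on $[0,T]$.
\end{itemize}

\begin{lem}\label{lem:stab}
If $z\in\cG_n^\theta(u^\lambda)$ with $\theta\le3$, and $|z'-z|\le\delta_n$, then $z'\in\cG_n^{\theta+1}(u^{\lambda'})$ for every $\lambda'\in[0,1]$.
\end{lem}

\begin{proof}
Consider a positive increasing solution of $\ddot\xi=\mu\xi$ along a trajectory of $\cG_n^4$. Just after a collision, $\xi/\dot\xi\le R/(2|V|)$. So $\xi/\dot\xi\le1.1/|V|$ at the next collision, which therefore multiplies $\dot\xi$ by at most $500$. As in Lemma \ref{lem:jacobi}, the linearized flow then has norm at most $e^{13k_n}$.

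Join $(z,\lambda)$ to $(z',\lambda')$ by a segment. As long as the trajectory belongs to $\cG_n^4$, its collision data and the quantities defining $\cG^\theta_n$ move by at most $Ce^{13k_n}(\delta_n+E_{n-1})=o(1)$. Since the collisions are uniformly transversal, a continuity argument concludes.
\end{proof}

We measure the sensitivity of a trajectory by
\[
D(t)=|\partial_sG(t,0)|.
\]
This function solves $\ddot D=\mu D$. It equals $1$ before $\tin$, is nondecreasing, and is affine after $\tout$. In particular,
\begin{equation}\label{Daffine}
D(t)\lesssim D(t_{n-1})\quad\text{for }t\le s_{n-1}.
\end{equation}

\begin{lem}[Counting]\label{lem:count}
For each $\lambda$, the flow of $u^\lambda$ satisfies
\[
\int_{\cG_n^1}D(t_{n-1})\dd z\gtrsim2^{k_n}k_n^2\sigma_n^2 .
\]
Moreover, fix $(t,x)$ and integrate over the velocities at $(t,x)$ of the trajectories issued from $\cG_n^4$. Then
\[
\int D(t)\dd v\lesssim2^{k_n}\sigma_n^2,\qquad\text{and}\qquad\int D(t)\dd v\lesssim2^{0.6k_n}\sigma_n^2\quad\text{if }t\le s_n .
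\]
\end{lem}

\begin{proof}
Parametrize the trajectories by their position, speed and direction $\alpha$ at time $t_n$. Positions and speeds contribute a factor $\asymp k_n^2\sigma_n^2$. By convexity,
\[
6\tau_n\,\partial_tG(\tout+0,t_n)\le G(t_{n-1},t_n)\le10\tau_nD(t_{n-1}).
\]
So $D(t_{n-1})\gtrsim|\vartheta'_{2k_n}(\alpha)|$. By Lemma \ref{lem:fan}(ii), for each of the $2^{k_n-1}$ itineraries the exit direction sweeps the whole allowed window. This gives the lower bound.

For the upper bounds, use the backward fan issued from $(t,x)$. Its last outgoing direction has a derivative of size $\asymp D(t)$. By Lemma \ref{lem:fan}(i), each itinerary contributes $O(1)$ to $\int D\dd\alpha$. The itineraries of the prescribed form have $O(2^{N/2})$ initial segments of length at most $N$. We take $N=2k_n$, or $N=1.2k_n$ when $t\le s_n$.
\end{proof}

\subsubsection{Response of a single particle}

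\begin{lem}\label{lem:resp}
Let $z\in\cG_n^4(u^\lambda)$ and $Y=\partial_\lambda X^\lambda$. For all $t\le T$,
\begin{equation}\label{respall}
|Y|+\sigma_n^{-1}|\dot Y|\lesssim D(t)E(t)\qquad\text{and}\qquad|Y|+\sigma_n^{-1}|\dot Y|\lesssim n\delta_nD(t)+E(t).
\end{equation}
Furthermore, there is a number $\cI\gtrsim n^{-6}\delta_n$, depending on the trajectory, such that:
\begin{itemize}
\item $|Y(t)|\lesssim\cI D(t)$ for $s_n\le t\le s_{n-1}$;
\item for $\tout<t\le s_{n-1}$, one has $|Y(t)|\gtrsim\cI D(t)$, and $(-1)^nY(t)$ makes an angle at most $1/10$ with $e_2$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\sigma=\sigma_n$ and $k=k_n$. Collisions are uniformly transversal and at least $1/(2\sigma)$ apart. With \eqref{convex}, this gives $\partial_tG\lesssim1+\sigma G$. So it is enough to estimate $\int G|w|$ in order to prove \eqref{respall}. The first bound follows from $G(t,s)\le G(t,0)\le D(t)$. The second one is clear for $t\le\tin$.

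Let $t>\tin$. The jump of $\partial_sG$ at $s=\tin$ gives $G(t,\tin)\le D(t)/\sigma$, and
\begin{equation}\label{Gin}
G(t,s)=G(t,\tin)+(\tin-s)D(t)\qquad\text{for }s\le\tin .
\end{equation}
Similarly, the jump at $t^{j+1}<t$ gives $G(t,t^{j+1})\le R\,G(t,t^j)$. Thus, if $N(s)\geq1$ collisions have occurred before $s$,
\begin{equation}\label{Gmid}
G(t,s)\le R^{N(s)-1}D(t)/\sigma .
\end{equation}

For $s\in(s_{n+1},\tin]$ with $X(s)\in\cC$, let $W(s)$ be the point of $\mathcal W_n(s,X(s))$ closest to $w(s)$. Let $W(s)=0$ at all other times. Set
\[
\cI=\int_0^{\tin}(\tin-s)|W(s)|\dd s .
\]
Before $\tin$ one has $\jp{X(s)}\asymp1+\sigma(\tin-s)$. Also, $(s,X(s))\in\mathcal R_n$ for $s\in[t_n,t_n+\tau_n/2]$. The definition of $\mathcal W_n$ therefore yields
\[
n^{-6}\delta_n\le\tau_n^3\delta_n\lesssim\cI\lesssim\delta_n\log\sigma\lesssim n\delta_n .
\]
By \eqref{Gin}, $\int G|W|\dd s\asymp\cI D(t)$.

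To estimate $w-W$, split the time integral at $s_{n+1}$, $\tin$ and $s_n$. Use (K2), (K3), \eqref{Gin} and \eqref{Gmid}, and then \eqref{param}:
\begin{align*}
\int_0^{\min(t,s_{n-1})}G|w-W|\dd s&\lesssim D(t)\big[E_{n+1}+E_n\sigma^{-3/2}+E_n\sigma^{-2}+E_{n-1}R^{0.8k-1}\big]\\
&\lesssim\sigma^{-3/10}\delta_nD(t)=o(1)\,\cI D(t).
\end{align*}
For $s\ge s_{n-1}$ there are no more collisions, so $G(t,s)=t-s$ and these times contribute at most $E(t)$. All the upper bounds follow.

Finally, let $\tout<t\le s_{n-1}$. Before $\tin$, the vector $\nu$ is within $1/20$ of $e_2$, so $(-1)^nW\cdot\nu\ge0.6|W|$. The longitudinal term in \eqref{duhamel} is at most $E_{n-1}$. This is $o(1)\,\cI D(t)$, because $D(t)\ge R^{-k}$ by \eqref{Gmid} applied at the collision times. Hence \eqref{duhamel} gives
\[
(-1)^nY\cdot\nu\ge\tfrac12\int G|W|\dd s,\qquad|Y\cdot e|\le\tfrac1{50}\int G|W|\dd s .
\]
The number of reflections is even, so $\nu=e^\perp$ is within $1/20$ of $e_2$. This proves the last assertion.
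\end{proof}

\subsection{The proof in four steps}

\subsubsection{Step 1: design of the initial distribution}

Take the indicator of the prescribed itineraries for the field $u^-$, and multiply it by fixed continuous cut-offs of the four quantities that define $\cG_n^\theta$. This produces a function of $z$ with values in $[0,1]$, equal to $1$ on $\cG_n^2(u^-)$ and to $0$ outside $\cG_n^3(u^-)$. By uniform transversality, it is continuous in $(z,u^-)$. Let $\beta_n$ be its convolution with a standard mollifier at scale $\delta_n$. By Lemma \ref{lem:stab}, for every $\lambda$,
\[
\cG_n^1(u^\lambda)\subset\{\beta_n=1\},\qquad\operatorname{supp}\beta_n\subset\cG_n^4(u^\lambda).
\]
Write $X^\pm$ for the trajectories of $u^\pm$. We define the height $a_n$ of the packet by prescribing its total displacement:
\begin{equation}\label{norm}
a_n\int\beta_n\,(-1)^n\big(X_2^+-X_2^-\big)(t_{n-1})\dd z=k_n^2\,\delta_{n-1}.
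\end{equation}
Since $X^+-X^-=\int_0^1Y\dd\lambda$, Lemmas \ref{lem:resp} and \ref{lem:count} show that the integral is $\gtrsim n^{-6}\delta_n2^{k_n}k_n^2\sigma_n^2$. With \eqref{param}, we get
\begin{equation}\label{an}
0<a_n\lesssim n^6\,2^{-k_n}\sigma_n^{-2}\,\frac{\delta_{n-1}}{\delta_n},\qquad\text{and in particular}\qquad a_n\le e^{-k_n/2}.
\end{equation}
We set
\[
f_0=\sum_{n>n_0}a_n\beta_n .
\]
The $n$-th term is supported in $\{k_n/2\le|x|\le\sigma_n,\ \sigma_n/2\le|v|\le2\sigma_n\}$. So $f_0$ is smooth and vanishes near $\partial\Omega$. All its moments are finite, and $\|f_0\|_1+\|f_0\|_\infty+M_2f_0=o(1)$. Since $k_n/2\ge5\Phi(\sigma_n)\geq2\Phi(2\sigma_n)$, we also have $f_0\le e^{-\Phi(|v|)}$.

Let $f^\pm$ be transported from $f_0$ by $u^\pm$, and define
\[
\tilde u^\pm=\cS\big(j_{f^\pm}-\rho_{f^\pm}u^\pm-\div(u^\pm\otimes u^\pm)\big),\qquad\tilde w=\tilde u^+-\tilde u^- .
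\]
We shall prove that $(\tilde u^-,\tilde u^+)\in\cK$.

\subsubsection{Step 2: upper bounds}

The source defining $\tilde u^\pm$ is bounded by
\[
C\sum_na_n\sigma_n^3\mathbf 1_{B_{\sigma_n}}+C\varepsilon^2\jp y^{-3}\le(o(1)+C\varepsilon^2)\jp y^{-2}.
\]
By Lemma \ref{lem:stokes}(ii), $\tilde u^\pm$ satisfies (K1) if $\varepsilon$ is small and $n_0$ is large.

Let $f_m^\lambda$ be the $m$-th packet, transported by $u^\lambda$. For a quantity $H$ attached to trajectories, put
\[
\mm_m[H](t,x)=\int_0^1\!\!\int f_m^\lambda\,H\dd v\dd\lambda .
\]
This function is supported in $B_{\sigma_m}$. By \eqref{dPsi}, the difference between the two drag forces of this packet has the form $g+\div\Sigma$, with
\[
|g|+|\Sigma|\lesssim\mm_m[H_m],\qquad H_m=\sigma_m|Y|+|\dot Y|+E(t).
\]
Combining \eqref{respall}, Lemma \ref{lem:count} and \eqref{an}, we obtain
\begin{align}
\mm_m[H_m]&\le e^{-k_m/10}E(t)&&\text{if }t\le s_m,\label{early}\\
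\mm_m[H_m]&\lesssim m^7\sigma_m\delta_{m-1}+e^{-k_m/3}E(t)&&\text{for all }t.\label{late}
\end{align}

Fix $n\ge n_0$ and consider the time interval $[0,s_n]$. Split the source of $\tilde w$ as $F^{\rm main}+F^{\rm rest}$, where
\[
F^{\rm main}=\big(j_{f_{n+1}^+}-j_{f_{n+1}^-}\big)\mathbf 1_{t>s_{n+1}} .
\]
We claim that $F^{\rm rest}=g+\div\Sigma$, with
\begin{equation}\label{rest}
|g|\le o(1)E_n\jp y^{-2},\qquad|\Sigma|\le(2\varepsilon+o(1))E_n\jp y^{-3/2}.
\end{equation}
There are four contributions.
\begin{itemize}
\item The convection terms give $\Sigma=-u^+\otimes w-w\otimes u^-$. This is bounded by $2\varepsilon E_n\jp y^{-3/2}$.
\item The packets $m\le n$, and the packet $n+1$ before $s_{n+1}$, obey \eqref{early}. One has $\sum_{m>n_0}\sigma_m^2e^{-k_m/10}=o(1)$.
\item The packets $m\ge n+2$ obey \eqref{late}, and $\delta_{m-1}\le e^{-\sqrt{\sigma_{m-1}}}\delta_n$. Their sum, weighted by $\sigma_m^2$, is $o(1)E_n$.
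\item There remains the difference of $\rho_{f_{n+1}^\pm}u^\pm$ after $s_{n+1}$. By \eqref{dPsi} and (K1), its $g$ and $\Sigma$ are bounded by
\[
C\,\mm_{n+1}[|Y|]\jp y^{-3/2}+C\,\mm_{n+1}[E]\lesssim n^7\delta_n\jp y^{-3/2}\mathbf 1_{B_{\sigma_{n+1}}}\lesssim n^7\sigma_n^{1/2}\delta_n\jp y^{-2}.
\]
\end{itemize}
This proves \eqref{rest}. By Lemma \ref{lem:stokes}(ii), for $\varepsilon$ small enough,
\begin{equation}\label{wrest}
|\cS F^{\rm rest}|\le\tfrac12E_n\jp x^{-3/2}\quad\text{on }[0,s_n].
\end{equation}

By \eqref{late}, $F^{\rm main}=g+\div\Sigma$ with $|g|+|\Sigma|\lesssim n^7\sigma_n\delta_n\mathbf 1_{B_{\sigma_{n+1}}}$. As $q=20$,
\begin{equation}\label{main}
\|g\|_{L^q\cap L^\infty}+\|\Sigma\|_{L^q\cap L^\infty}\lesssim n^7\sigma_n^{11/10}\delta_n=o(1)E_n .
\end{equation}
Together with Lemma \ref{lem:stokes}(i) and \eqref{wrest}, this shows that $\tilde w$ satisfies (K2).

\subsubsection{Step 3: the dipole field of the outgoing packet}

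Let $s_{n+1}<t\le s_n$ and $x\in\cC$. At time $s_{n+1}$, the packet $n+1$ lies in $B_2$, and afterwards it stays in $\{y_1\ge-2\}$. So Lemma \ref{lem:stokes}(iii) applies to $F^{\rm main}$, and by \eqref{main} the error is $o(1)E_n|x|^{-2}$.

The main term is the integral of a time derivative, because $V\cdot\nabla h(X)=\frac{\mathrm d}{\mathrm dt}h(X)$. Since $h=0$ on $B_2$,
\begin{align*}
\int_0^t\jp{F^{\rm main},\nabla h}\dd s&=a_{n+1}\int\beta_{n+1}\big[h(X^+(t))-h(X^-(t))\big]\dd z\\
&=a_{n+1}\int_0^1\!\!\int\beta_{n+1}\,\nabla h(X^\lambda(t))\cdot Y(t)\dd z\dd\lambda .
\end{align*}
The particles with $|X^\lambda(t)|\le20$ contribute at most $C|x|^{-2}\|\mm_{n+1}[|Y|]\|_\infty=o(1)E_n|x|^{-2}$. Recalling \eqref{wrest}, we find that
\[
|\tilde w(t,x)-W|\le E_n\jp x^{-3/2},
\]
where
\[
W=-a_{n+1}\iint_{|X^\lambda(t)|>20}\beta_{n+1}\,\nabla^2\Gamma(X^\lambda(t)-x)\,Y(t)\dd z\dd\lambda .
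\]
It remains to check that $W\in\mathcal W_n(t,x)$.

The particles in this integral have left the obstacles, and $\ell=X^\lambda(t)-x$ makes an angle at most $1/10$ with $e_1$. One has
\[
\nabla^2\Gamma(\ell)Y=\frac1{2\pi|\ell|^2}\Big(Y-2\,\frac{\ell\cdot Y}{|\ell|^2}\,\ell\Big),
\]
and the bracket is the reflection of $Y$ across the line orthogonal to $\ell$. By Lemma \ref{lem:resp}, $(-1)^{n+1}Y$ is within $1/10$ of $e_2$. So each particle contributes to $(-1)^nW$ a vector of length $|Y|/(2\pi|\ell|^2)$ whose angle with $e_2$ is at most $3/10$. No cancellation occurs, and
\[
(-1)^nW_2-|W_1|\asymp|W|\asymp a_{n+1}\iint_{|X^\lambda(t)|>20}\beta_{n+1}\frac{|Y(t)|}{|\ell|^2}\dd z\dd\lambda .
\]

By Lemma \ref{lem:resp} and \eqref{Daffine}, $|Y(t)|\lesssim(-1)^{n+1}Y_2(t_n)$. Also $|\ell|\gtrsim|x|$. The normalization \eqref{norm} therefore gives
\[
|W|\lesssim k_{n+1}^2\delta_n|x|^{-2}=o(1)\,\sigma_n^2\delta_n\jp x^{-2}.
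\]
If $(t,x)\in\mathcal R_n$, then $t\ge t_n$. In that case all the particles satisfy $|X^\lambda(t)|>20$ and $|\ell|\asymp k_n$. Since $D$ is nondecreasing, $|Y(t)|\gtrsim|Y(t_n)|$. Now \eqref{norm} gives
\[
(-1)^nW_2-|W_1|\gtrsim\delta_n,
\]
which exceeds $\tau_n\delta_n$ because $\tau_n=o(1)$. Thus $W\in\mathcal W_n(t,x)$, and $\tilde w$ satisfies (K3).

\subsubsection{Step 4: end of the proof}

Fix $\varepsilon$ and then $n_0$ so that Steps 1 to 3 apply. The map $(u^-,u^+)\mapsto(\tilde u^-,\tilde u^+)$ sends $\cK$ into itself. By Lemma \ref{lem:stokes}(i) and the decay in (K1), its image is relatively compact in $C([0,T];C_b^1)^2$.

The map is also continuous. Indeed, $\beta_n$, $a_n$ and the trajectories of each packet depend continuously on $(u^-,u^+)$, and the tail of the sum over $n$ is uniformly small by \eqref{an}. So along a convergent sequence in $\cK$ the sources converge in the sense of distributions, while remaining bounded by $C\jp y^{-2}$. By compactness, the images converge.

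Schauder's theorem provides a fixed point. The fields $u^\pm$ are then divergence-free and vanish at $t=0$. They belong to $L^\infty(0,T;H^1)$ by (K1). Hence $(u^\pm,f^\pm)$ are regular solutions of \eqref{VNS}, with the same initial datum $(0,f_0)$. Finally, on $\mathcal R_n$, condition (K3) gives
\[
|u^+-u^-|\ge\tau_n\delta_n-CE_nk_n^{-3/2}=\big(\tau_n-C\tau_n^{-3/2}\sigma_n^{-3/10}\big)\delta_n>0
\]
for all large $n$. Since $t_n\to0$, Theorem \ref{thm:non} is proved. \qed

\section{Proof of Theorem \ref{thm:uni}}\label{sec:uni}

Let $(u^\pm,f^\pm)$ be two weak solutions with the same $\Phi$-admissible datum. They are regular by Proposition \ref{prop:reg} in Appendix \ref{app:reg}. Let $L\geq1$ bound the $C^1$ norms of $u^\pm$. In this section, constants may depend on the two solutions.

Along a trajectory, the speed increases at a rate at most $L$. Since $\Phi$ is subadditive, the distribution transported by $u^\lambda$ satisfies
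\[
f^\lambda\lesssim e^{-\Phi(|v|)},\qquad M_2f^\lambda\lesssim1,
\]
uniformly on $[0,T]$. It is therefore enough to prove that $w=u^+-u^-$ vanishes on an interval $[0,T_1]$ whose length depends only on these bounds and on the norms of $u^\pm$, and to iterate. Put $\sigma_*=100L/T_0$. We take $T_1\le T_0/100$ with $\sigma_*T_1\le1/10$, and set
\[
\omega(t)=\sup_{s\le t}\|w(s)\|_\infty .
\]

\subsection{Interpolating between the two flows}

Let $\phi\in C_c^\infty(\Omega)$. The function $\lambda\mapsto\Psi^\lambda$ of \eqref{dPsi} is continuous. It is differentiable at every $\lambda$ for which the trajectory has no tangential contact.

Follow a trajectory backward from its first tangency. This shows that the pairs $(z,\lambda)$ with a tangency are covered by countably many Lipschitz images of subsets of $\R^4$. The four parameters are the time, the boundary point, the tangential velocity and $\lambda$. By the area formula, for almost every $z$ only countably many $\lambda$ are exceptional. For such $z$,
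\[
|\Psi^1-\Psi^0|\le\int_0^1|\partial_\lambda\Psi^\lambda|\dd\lambda .
\]
Put $H=|\nabla\phi|+|\phi|+|\phi|/d$. By Hardy's inequality, $\|H\|_{q'}\lesssim\|\phi\|_{W^{1,q'}}$.

\subsection{Estimate of the drag force}

Let $\Lambda\ge\sigma_*$. We split $f_0$ into the parts $|v|\le\sigma_*$, $\sigma_*<|v|\le\Lambda$ and $|v|>\Lambda$. For the last part we bound the two drag forces separately, by interpolation between $L^1$ and $L^\infty$. Their $L^q$ norms are $\lesssim e^{-\Phi(\Lambda)/4}$.

For the other two parts we estimate $\int f_0|\partial_\lambda\Psi^\lambda|\dd z$. If a trajectory has no collision before $t$, then $|Y|+|\dot Y|\lesssim\omega(t)$. Since $\int\jp vf^\lambda\dd v$ is bounded in $L^q$, these trajectories contribute $C\omega(t)\|H\|_{q'}$. The same bound covers all other terms of size $\omega(t)\jp VH(X)$. For the remaining trajectories, let $t_c$ be the last collision time before $t$. Note that $d(X(t))\lesssim\jp V(t-t_c)$.

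\emph{Slow particles: $|v|\le\sigma_*$.} These have only one collision, with angle of incidence $\varphi$. By \eqref{jump},
\[
|\partial_\lambda\Psi^\lambda|\lesssim\omega(t)\Big(1+\frac{t-t_c}{\cos\varphi}\Big)H(X(t)).
\]
Parametrize them by $t_c$, the arc length $l$ of the collision point, and the outgoing velocity $V_c$. Then $\mathrm dz\lesssim\cos\varphi\dd t_c\dd l\dd V_c$, which cancels the singular factor. The map $V_c\mapsto X(t)$ is injective, with Jacobian $\asymp(t-t_c)^2$. So the contribution is at most
\[
C\omega(t)\|H\|_{q'}\Big(1+\int_0^t(t-t_c)^{1-2/q'}\dd t_c\Big)\lesssim\omega(t)\|H\|_{q'} .
\]

\emph{Intermediate particles: $\sigma_*<|v|\le\Lambda$.} For $s<t_c$ we have $\partial_tG(t,s)\le G(t,s)/(t-t_c)$, and for $s>t_c$ we have $\partial_tG=1$. Thus
\[
|\partial_\lambda\Psi^\lambda|\lesssim|V|\,H(X(t))\Big(\omega(t)+\int_0^tG(t,s)\,\omega(s)\dd s\Big).
\]
Fix the position $x$ and the speed $\sigma\le2\Lambda$ at time $t$. Since a collision has occurred, $|x|\le1+2\sigma T_1$. There are at most $2\sigma(t-s)+1$ collisions in $[s,t]$, hence at most $Ce^{2\sigma(t-s)}$ itineraries. By \eqref{convex} and the backward form of Lemma \ref{lem:fan}(i), the integral of $G(t,s)$ over all directions is $\lesssim e^{2\sigma(t-s)}$. Therefore
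\[
\Big\|\int|v|f^\lambda\,G(t,s)\dd v\Big\|_q\lesssim\int_1^{2\Lambda}\sigma^3e^{-\Phi(\sigma)}e^{2\sigma(t-s)}\dd\sigma\lesssim e^{4\Lambda(t-s)},
\]
where the velocity integral is restricted to the trajectories under consideration.

\subsection{The Osgood argument}

The convection terms contribute $C\omega(t)$ in the norm $\|\cdot\|_{-1}$, because $u^\pm\in L^\infty_tL^q$. We now apply Lemma \ref{lem:stokes}(i), and choose $T_1$ small to absorb the terms $C\omega(t)$. For all $t\le T_1$ and all $\Lambda\ge\sigma_*$, we obtain
\begin{equation}\label{osgood}
\omega(t)\le\int_0^te^{4\Lambda(t-s)}\omega(s)\dd s+e^{-\Phi(\Lambda)/4}.
\end{equation}
Let $\Lambda(b)=\Phi^{-1}(8b)$. An integration by parts shows that the assumption of Theorem \ref{thm:uni} is equivalent to $\int^\infty\mathrm db/\Lambda(b)=\infty$. So the solution of $\dot b=-8\Lambda(b)$ satisfies $b(T_1)\to\infty$ as $b(0)\to\infty$.

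We claim that $\omega<e^{-b}$ on $[0,T_1]$ when $b(0)$ is large. Otherwise, let $t$ be the first time of equality, and apply \eqref{osgood} with $\Lambda=\Lambda(b(t))$. For $s\le t$ we have $b(s)\ge b(t)+8\Lambda(t-s)$. Hence
\[
e^{-b(t)}\le\frac{e^{-b(t)}}{4\Lambda}+e^{-2b(t)},
\]
which is false. Letting $b(0)\to\infty$ gives $\omega=0$ on $[0,T_1]$. So $u^+=u^-$, and then $f^+=f^-$. \qed

\section{Comments and perspectives}\label{sec:com}

The datum of Theorem \ref{thm:non} is smooth, but we do not bound its derivatives uniformly in $v$: the $n$-th packet is made of exponentially thin strips. We do not know whether uniqueness can fail for data in the Schwartz class.

The construction uses the unboundedness of $\Omega$. Each packet waits far from the obstacles until its turn, and then leaves for good. We expect non-uniqueness also in bounded domains whose billiard has positive topological entropy. There the packets keep colliding at all times, and our estimates do not apply.

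In Step 3 the packets communicate through a Coulomb field. This suggests that the same phenomenon occurs for the Vlasov-Poisson system with reflecting obstacles, within the bounded-density class of \cite{Loeper}. The electric field need not vanish on the boundary, so \eqref{jump} would have to be modified. We leave this question open.

\appendix

\section{Estimates for the Stokes system}\label{app:stokes}

We prove Lemma \ref{lem:stokes}. Let $A$ be the Stokes operator in $\Omega$ and $\mathbb P$ the Leray projection. For $1<p<\infty$, the operator $-A$ generates an analytic semigroup on $L^p_\sigma(\Omega)$, with domain $W^{2,p}\cap W_0^{1,p}\cap L^p_\sigma$; see \cite{FS,BV}. With the Gagliardo-Nirenberg inequalities, this gives
\begin{equation}\label{semigroup}
\|\nabla^je^{-tA}\mathbb Pg\|_r\lesssim t^{-j/2-1/p+1/r}\|g\|_p\qquad(j=0,1,\ \ p\le r\le\infty,\ \ t\le1).
\end{equation}
By duality, $\|e^{-tA}F\|_\infty\lesssim t^{-1/2-1/q}\|F\|_{-1}$. Analyticity also shows that $\cS$ maps $L^\infty_tL^q$ into $C^{1/10}_tW^{7/4,q}$. This proves (i).

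Let $\mathsf K(t,\cdot)$ be the kernel of $e^{t\Delta}\mathbb P$ in the whole plane. It is divergence-free, solves the heat equation, and satisfies
\[
|\nabla^j\mathsf K(t,y)|\lesssim(|y|^2+t)^{-1-j/2}.
\]
For $|y|\ge1$ and $t\le1$, the difference $\mathsf K+\nabla^2\Gamma$ and its derivatives are $O(e^{-|y|^2/5})$.

Let $|x|\ge10$ and $\phi^0(s,y)=\mathsf K(t-s,y-x)\mathbf e$. In $B_3$, write $\phi^0=\nabla^\perp\psi$ with $\psi(s,0)=0$, and set
\[
\phi=\phi^0-\nabla^\perp(\chi\psi).
\]
This field is divergence-free and vanishes in $B_2$. The correction $\nabla^\perp(\chi\psi)$ is supported in $B_3$, and it is $O(|x|^{-2})$ together with all its derivatives. Testing the equation of $w=\cS F$ against $\phi$ gives
\begin{equation}\label{repr}
\mathbf e\cdot w(t,x)=\int_0^t\jp{F(s),\phi(s)}\dd s+O\big(|x|^{-2}\|w\|_\infty\big).
\end{equation}
Next,
\[
\int_0^1|\mathsf K|\dd t\lesssim\log(1+|y|^{-2}),\qquad\int_0^1|\nabla\mathsf K|\dd t\lesssim|y|^{-1}\jp y^{-2}.
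\]
The convolution of the first kernel with $\jp y^{-2}$, and that of the second with $\jp y^{-3/2}$, are $O(\jp x^{-3/2})$. With (i), this proves the first part of (ii). For the gradient, use $\partial_x\phi$ as the test field.

Finally, let $x\in\cC$. On $\{y_1\ge-2\}$, the field $\phi-\nabla h$ and its gradient are bounded by
\[
C|x|^{-2}\mathbf 1_{B_3}(y)+Ce^{-|y-x|^2/5}.
\]
The integral of this function over that half plane is $O(|x|^{-2})$. So (iii) follows from \eqref{repr} and (i). \qed

\section{Weak solutions are regular}\label{app:reg}

\begin{propo}\label{prop:reg}
Every weak solution with a $\Phi$-admissible datum is regular.
\end{propo}

\begin{proof}
We use the classical interpolation inequality
\[
\Big\|\int|v|^lf\dd v\Big\|_{\frac{k+2}{l+2}}\lesssim\|f\|_\infty^{\frac{k-l}{k+2}}(M_kf)^{\frac{l+2}{k+2}},\qquad l\le k .
\]
With $k=2$, it shows that $j_f-\rho_fu\in L^2_tL^{4/3}$. Also $u\cdot\nabla u\in L^{4/3}_tL^{4/3}$. By \eqref{semigroup}, $u\in L^1_tL^\infty$.

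Functions of $|v|$ satisfy the symmetry required of test functions. Testing with truncations of $\jp v^k$ and applying Gronwall's lemma, we see that all the moments $M_kf$ are bounded. Hence $\rho_f$ and $j_f$ belong to $L^\infty_tL^r$ for every $r<\infty$, and the drag force is in $L^2_tL^2$. The two-dimensional theory of the Navier-Stokes equations \cite{Sohr} then gives $u\in L^\infty_tH^1$.

It follows that $u\cdot\nabla u\in L^\infty_tL^{3/2}$. By \eqref{semigroup}, $\nabla u\in L^\infty_tL^5$, so $u\cdot\nabla u\in L^\infty_tL^4$. By \eqref{semigroup} again, $\nabla u$ is bounded. The full source is now in $L^\infty_tL^q$, and Lemma \ref{lem:stokes}(i) gives $u\in C([0,T];C^1_b)$.

Fix $t$. Consider the points of $\Omega\times\R^2$ whose backward trajectory from time $t$ has only transversal contacts with $\partial\Omega$. They form an open set of full measure. Let $\phi_t$ be a $C^1$ function with compact support in this set, and extend it to $[0,t]$ as a constant along trajectories. By transversality, the extension is Lipschitz. It has compact support, has the specular symmetry, and solves the adjoint equation. Using it in the weak formulation gives
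\[
\int f(t)\,\phi_t\dd z=\int f_0\,\phi_t(Z(t))\dd z .
\]
This is the required representation of $f$.
\end{proof}

\end{document}
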